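\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\real}{\mathbb{R}}
\newcommand{\nulld}{\hat{d}}
\newcommand{\cone}{\mathcal{C}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\title[Isometries of rough spacetimes]{Isometries of rough spacetimes\\ and the null distance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C50 (primary), 53C23, 53B30, 83C75}
\keywords{Lorentzian geometry, low regularity, time separation, Myers--Steenrod theorem, null distance, Osgood condition}

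\begin{document}

\begin{abstract}
The time separation of a spacetime with a H\"older continuous metric does not determine its Lipschitz structure. We find the exact regularity at which it begins to do so. Under a mild condition on a modulus of continuity $\omega$, all bijections preserving the time separation between strongly causal spacetimes with $\omega$-continuous metrics are $C^1$ isometries if and only if $\omega$ satisfies the Osgood condition. This answers a question of Braun, positively for Lipschitz and log-Lipschitz metrics, and negatively for every H\"older exponent below $1$. The proof uses the null distance to reduce the regularity of the map to that of a single time function.
\end{abstract}

\maketitle

\section{Introduction}

In 1939 Myers and Steenrod~\cite{MySt} showed that the distance function of a smooth Riemannian manifold determines its differentiable structure and its metric tensor. Calabi and Hartman~\cite{CaHa} extended this to H\"older continuous metrics (see also Taylor~\cite{Tay}). The Lorentzian counterpart for smooth metrics goes back to Hawking, King and McCarthy~\cite{HKM} in 1976, and Malament~\cite{Mal} complemented it with his theorem on the causal order. It is what permits us to identify a spacetime with its time separation, as is done in the theory of Lorentzian length spaces and their convergence \cite{KuSa,MiSu,MoSa}. That theory is meant to include nonsmooth metrics, so one needs to know for which of them the identification remains faithful.

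In this paper a \emph{spacetime} $(M,g)$ is a connected smooth manifold of dimension $n\geq 2$ with a continuous, time-oriented metric of signature $(-,+,\ldots,+)$. A \emph{causal curve} $\gamma$ is a locally Lipschitz curve whose tangent is almost everywhere nonzero, causal and future-directed. Its length is $\int\sqrt{-g(\dot\gamma,\dot\gamma)}$. We write $p\leq q$, or $q\in J^+(p)$, if $p=q$ or a causal curve runs from $p$ to $q$. The spacetime is \emph{strongly causal} if every neighborhood $U$ of a point contains a neighborhood $V$ of that point such that causal curves with endpoints in $V$ stay in $U$.

\begin{defn}
The \emph{time separation} $\ell(p,q)$ is the supremum of the lengths of causal curves from $p$ to $q$, and $0$ if there is none. We write $p\ll q$, $q\in I^+(p)$ or $p\in I^-(q)$ if $\ell(p,q)>0$. A bijection $\psi\colon(M,g)\to(M',g')$ is \emph{distance preserving} if
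\[
 \ell'(\psi(p),\psi(q))=\ell(p,q)\qquad\text{for all }p,q\in M.
\]
\end{defn}

No continuity is required of $\psi$. The classical result reads as follows.

\begin{thm}[Hawking--King--McCarthy~\cite{HKM}, see {\cite[Thm.~4.17]{BEE}}]\label{thm:HKM}
A distance preserving bijection between smooth strongly causal spacetimes of the same dimension is a smooth isometry.
\end{thm}

For rough metrics the Lorentzian problem has a difficulty that the Riemannian one lacks. A map preserving Riemannian distances is automatically bi-Lipschitz in charts. The Lorentz group, however, is noncompact, and the differential of an isometry could be a boost that becomes infinite at some point. Braun~\cite[Thms.~1.3--1.5]{Bra} recently established the regularity of isometries of H\"older continuous Lorentzian metrics, including maps that preserve the time separation, provided that they are locally bi-Lipschitz. He left open whether this proviso can be dropped. We answer his question and locate the threshold at which the answer changes.

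\begin{defn}\label{def:modulus}
A continuous function $\omega\colon[0,\infty)\to[0,\infty)$ vanishing exactly at $0$ is an \emph{admissible modulus} if $\omega(r)/r$ is nonincreasing and $\omega(r)/r^\alpha$ is nondecreasing for some $\alpha\in(0,1]$. It is \emph{Osgood} if
\[
 \int_0^1\frac{dr}{\omega(r)}=\infty .
\]
A spacetime is of class $C^{0,\omega}$ if the components of $g$ in smooth charts locally have modulus of continuity $C\omega$. A map is of class $C^{1,\omega}$ if its first derivatives do.
\end{defn}

Only the behavior near $0$ matters, since a function with these properties on $[0,r_0]$ can be continued linearly. The moduli $r$ and $r\log(1/r)$ are admissible and Osgood. The moduli $r^\alpha$ for $\alpha<1$ and $r\log^{1+\varepsilon}(1/r)$ for $\varepsilon>0$ are admissible but not Osgood.

\begin{thm}\label{mainthm}
Let $n\geq2$ and let $\omega$ be an admissible modulus. The following are equivalent.
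\begin{enumerate}
 \item $\omega$ is Osgood.
 \item Every distance preserving bijection between $n$-dimensional strongly causal $C^{0,\omega}$ spacetimes is locally Lipschitz.
 \item Every such bijection $\psi$ is a $C^{1,\omega}$ diffeomorphism with $\psi^*g'=g$.
\end{enumerate}
\end{thm}

Thus the bi-Lipschitz assumption is superfluous for Lipschitz metrics, and indispensable for $C^{0,\alpha}$ metrics whenever $\alpha<1$.

Our way to a Lipschitz bound leads through the null distance of Sormani and Vega~\cite{SoVe}. We use a variant based on the relation $\ll$, since this is the relation that $\psi$ preserves by definition.

\begin{defn}\label{def:nulld}
Let $W\subseteq M$ be open and let $\tau\colon W\to\real$ be a \emph{time function}, by which we mean that $\tau$ is continuous and $\tau(p)<\tau(q)$ whenever $p\ll q$. The \emph{null distance} of $\tau$ is
\[
 \nulld_\tau(p,q):=\inf\sum_{i=1}^k|\tau(p_i)-\tau(p_{i-1})|,
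\]
where the infimum runs over all chains $p=p_0,\ldots,p_k=q$ in $W$ such that $p_{i-1}\ll p_i$ or $p_i\ll p_{i-1}$ for each $i$.
\end{defn}

For smooth spacetimes, Burtscher and Garc\'ia-Heveling~\cite[Thm.~1.7]{BuGH} proved that Lipschitz and anti-Lipschitz bounds on $\tau$, assumed only for causally related points, make the null distance locally bi-Lipschitz to every Riemannian distance. Zigzags carry the estimate from causal directions to all directions. The Lipschitz structure can therefore be recovered from the order and one good time function, and this is the idea we build on. A distance preserving map pulls back a coordinate time of $M'$ to a time function on $M$, and it is an isometry of the two null distances. It then suffices to bound this one function along one family of timelike lines. The Osgood condition enters in that one-dimensional estimate, and it is needed for only one of the two metrics.

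\begin{thm}\label{thm:regular}
Let $(M,g)$ and $(M',g')$ be strongly causal spacetimes. Suppose that $g$ is locally H\"older continuous and that $g'$ is of class $C^{0,\omega}$ for an admissible Osgood modulus $\omega$. Then every distance preserving bijection $\psi\colon M\to M'$ is a time orientation preserving $C^1$ diffeomorphism with $\psi^*g'=g$.
\end{thm}

Below the threshold, not even global hyperbolicity helps.

\begin{thm}\label{thm:counter}
Let $n\geq2$ and let $\omega$ be an admissible modulus that is not Osgood. Then there is an $n$-dimensional globally hyperbolic $C^{0,\omega}$ spacetime with an involutive homeomorphism that preserves $\ell$ and $\leq$ but is not locally Lipschitz.
\end{thm}

A variant shows that the failure cannot be repaired by choosing a different map.

\begin{cor}\label{cor:two}
There are two globally hyperbolic surfaces between which there exists a distance preserving bijection, but no locally Lipschitz one. Their metrics are smooth except at one point, and belong to $C^{0,\alpha}_{\mathrm{loc}}\cap W^{1,p}_{\mathrm{loc}}$ for all $\alpha<1$ and $p<\infty$.
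\end{cor}

A gap between Lipschitz and H\"older metrics is known from other problems. Chru\'sciel and Grant~\cite{ChGr} showed that causal bubbles occur for the latter but not for the former. Graf and Ling~\cite{GrLi} and Lange, Lytchak and S\"amann~\cite{LLS} proved that maximizers of Lipschitz metrics have a causal character. The device of displacing a causal curve in a timelike direction, which we use in Section~\ref{sec:charts}, comes from this circle of ideas. Closest in spirit to Theorem~\ref{mainthm} is Sbierski's result~\cite{Sbi} that anchored extensions of a spacetime are locally unique in the Lipschitz class but not in the H\"older classes (see also \cite{CaSb}). There two extensions of one spacetime are compared at its boundary, whereas our maps have to preserve the time separation across the singular set. Our examples are not caused by bubbles (Remark~\ref{rem:bubbles}). They also show that isomorphisms of the causal order alone need not be Lipschitz below the threshold, in any dimension. We make no claim about such maps above it.

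In Section~\ref{sec:charts} we estimate the time separation in charts and derive a quantitative reverse triangle inequality. In Section~\ref{sec:lip} we combine it with the null distance to prove Theorem~\ref{thm:regular}. Section~\ref{sec:sharp} contains the counterexamples and the proof of Theorem~\ref{mainthm}.

\section{Time separation in charts}\label{sec:charts}

Throughout this section $(M,g)$ is a strongly causal $C^{0,\omega}$ spacetime and $\omega$ is admissible. The Osgood condition is used only in Section~\ref{ssec:open}. We put
\[
 \Lambda(r):=\omega(r)/r ,
\]
which is the Lipschitz constant that $\omega$ allows at scale $r$. By Definition~\ref{def:modulus}, $\omega$ is increasing, $\Lambda$ is nonincreasing, and for $0<\lambda\leq1$
\begin{equation}\label{eq:scaling}
 \lambda\,\omega(r)\leq\omega(\lambda r)\leq\lambda^\alpha\omega(r),\qquad \Lambda(\lambda r)\leq\Lambda(r)/\lambda .
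\end{equation}

\subsection{Good charts}

Let $e_0,\ldots,e_{n-1}$ be the standard basis of $\real^n$, $|\cdot|$ the Euclidean norm (or the associated operator norm), and $\eta$ the Minkowski metric. Given $x\in M$, we identify a neighborhood of $x$ with a ball $B_R\subseteq\real^n$ centered at $x=0$, in such a way that $e_0$ is future-directed and, for some $K\geq1$,
\[
 |g_y-\eta|\leq\tfrac1{100},\qquad |g_y-g_z|\leq K\omega(|y-z|)\qquad\text{for }y,z\in B_R .
\]
By strong causality there is a $\rho\leq\min\{R,1\}/100$ such that causal curves with endpoints in $V:=B_\rho$ stay in $B_R$. We call $V$ a \emph{good chart} at $x$. Constants denoted by $C$ depend only on the charts and moduli involved, unless stated otherwise.

On $B_R$ every future-directed causal vector $v$ satisfies $|v|\leq2v^0$ and $-g(v,v)\leq2(v^0)^2$. Conversely, every nonzero vector in the cone
\[
 \cone:=\{v=(v^0,\vec v)\mid v^0\geq2|\vec v|\}
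\]
is future-directed timelike. Hence a causal curve between $p,q\in V$ can be parametrized by $x^0$ and has Euclidean length at most $2(q^0-p^0)$. In particular, for $p,q\in V$,
\begin{equation}\label{eq:cones}
 p\leq q\ \Longrightarrow\ |q-p|\leq2(q^0-p^0),\qquad\quad q-p\in\cone\setminus\{0\}\ \Longrightarrow\ p\ll q .
\end{equation}

\begin{lem}\label{lem:flat}
Let $p,q,z\in V$ with $p\leq q$ and $|p-z|,|q-z|\leq r$. Then
\[
 \bigl|\ell(p,q)^2+g_z(q-p,q-p)\bigr|\leq Cr^2\omega(r).
\]
\end{lem}

\begin{proof}
Put $\Delta:=q-p$. Causal curves from $p$ to $q$ stay within distance $5r$ of $z$. Their tangents therefore satisfy $-g(v,v)\leq-\hat g(v,v)$ for the constant Lorentzian metric $\hat g:=g_z-20K\omega(r)(dx^0)^2$. The reverse triangle inequality for $\hat g$ gives $\ell(p,q)^2\leq-\hat g(\Delta,\Delta)$, which is the upper bound for $\ell^2$.

On the straight segment from $p$ to $q$ we have
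\[
 -g(\Delta,\Delta)\geq-g_z(\Delta,\Delta)-K\omega(r)|\Delta|^2 .
\]
If the right hand side is positive, the segment is a causal curve and $\ell(p,q)^2$ is at least that number. Otherwise the same bound is trivial.
\end{proof}

\subsection{A quantitative reverse triangle inequality}

Lemma~\ref{lem:flat} says nothing about strongly boosted pairs, for which $\ell(p,q)^2$ is smaller than the error term. The next inequality does apply to them.

\begin{prop}\label{prop:triangle}
There is a constant $C_1$ with the following property. Let $p\leq m\leq q$ be distinct points of $V$, put $\sigma_1:=m^0-p^0$, $\sigma_2:=q^0-m^0$ and $\sigma:=\sigma_1+\sigma_2$, and suppose that
\[
 A:=\frac{\ell(p,m)^2}{\sigma_1}+\frac{\ell(m,q)^2}{\sigma_2}>0 .
\]
Then
\begin{equation}\label{eq:triangle}
 \ell(p,q)^2\geq\bigl(1-C_1\sigma\Lambda(A)\bigr)\,\sigma A .
\end{equation}
\end{prop}

With $\ell_1:=\ell(p,m)$ and $\ell_2:=\ell(m,q)$ one has
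\[
 \sigma A=(\ell_1+\ell_2)^2+\sigma_1\sigma_2\Bigl(\frac{\ell_1}{\sigma_1}-\frac{\ell_2}{\sigma_2}\Bigr)^2 .
\]
So if $\sigma\Lambda(A)$ is small and the reverse triangle inequality is nearly an equality, then the boost factors $\sigma_1/\ell_1$ and $\sigma_2/\ell_2$ of two legs of comparable length nearly agree, however large they are.

\begin{proof}
Let $\gamma\colon[p^0,q^0]\to B_{5\rho}$ be a causal curve of positive length from $p$ to $q$, parametrized by $x^0$. Put
\[
 F:=-g(\dot\gamma,\dot\gamma)\in[0,2],\qquad I:=\int F\,dt\in(0,2\sigma].
\]
We first prove \eqref{eq:triangle} with $I$ in place of $A$, by displacing $\gamma$ so that $F$ is spread evenly over the interval.

\step{Step 1. The displaced curve.}
Let $N$ be the constant vector with $g_p(N,\cdot)=-dx^0$. Then $|N-e_0|\leq1/99$, so $N\in\cone$ and $|N|\leq2$. The function $E:=-g_\gamma(\dot\gamma,N)$ satisfies $|E-1|\leq4|g_\gamma-g_p|$, and hence
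\[
 \tfrac12\leq E\leq2,\qquad |E-1|\leq C\omega(\sigma).
\]
Define
\[
 f:=\frac{\int F/E\,dt}{\int 1/E\,dt},\qquad \theta(t):=\int_{p^0}^t\frac{f-F}{2E}\,ds,\qquad \tilde\gamma:=\gamma+\theta N .
\]
Then $0<f\leq2$ and $f\geq(1-C\omega(\sigma))I/\sigma$. The function $\theta$ vanishes at both endpoints. It is the difference of two nondecreasing functions with values in $[0,I]$, so $|\theta|\leq I$. Moreover $|\dot\theta|\leq2$. Thus $\tilde\gamma$ is a Lipschitz curve in $B_R$ from $p$ to $q$, and its tangent $w=\dot\gamma+\dot\theta N$ satisfies $|w|\leq6$.

\step{Step 2. Its length.}
Since $N$ is timelike, we have for $s\in(0,1]$
\[
 -g_\gamma(\dot\gamma+s\dot\theta N,\dot\gamma+s\dot\theta N)\geq F+2s\dot\theta E=(1-s)F+sf>0 .
\]
Hence $w$ lies in the same cone of $g_\gamma$ as $\dot\gamma$, so that $w^0>0$, and $-g_\gamma(w,w)\geq f$. Moving the base point from $\gamma$ to $\tilde\gamma$ gives
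\[
 -g_{\tilde\gamma}(w,w)\geq f-36K\omega(2I)\geq\frac I\sigma\bigl(1-C\omega(\sigma)-C\sigma\Lambda(I)\bigr).
\]
Because $I\leq2\sigma$, we have $\omega(\sigma)\leq\sigma\Lambda(I/2)\leq2\sigma\Lambda(I)$. The right hand side is therefore at least $(1-C_1\sigma\Lambda(I))I/\sigma$ for a suitable $C_1$. If this number is positive, $\tilde\gamma$ is a causal curve, and integration yields
\begin{equation}\label{eq:withI}
 \ell(p,q)^2\geq\bigl(1-C_1\sigma\Lambda(I)\bigr)\sigma I .
\end{equation}
Otherwise \eqref{eq:withI} is trivial.

\step{Step 3. Conclusion.}
Let $\gamma$ be the concatenation of causal curves from $p$ to $m$ and from $m$ to $q$, with lengths $L_1$ and $L_2$ close to $\ell_1$ and $\ell_2$. By the Cauchy--Schwarz inequality, $I\geq A':=L_1^2/\sigma_1+L_2^2/\sigma_2$. Since $\Lambda$ is nonincreasing, \eqref{eq:withI} remains true with $A'$ in place of $I$. Now let $A'\to A$.
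\end{proof}

\subsection{Openness of chronological futures}\label{ssec:open}

The following lemma is the push-up argument of Chru\'sciel and Grant~\cite{ChGr}, with Osgood's differential equation in place of the linear one.

\begin{lem}\label{lem:open}
If $\omega$ is Osgood, then $I^+(p)$ and $I^-(p)$ are open for all $p\in M$.
\end{lem}

\begin{proof}
Let $O$ be the interior of $J^+(p)$. In a good chart every point of $O$ has a point of $J^+(p)$ vertically below it, so $O\subseteq I^+(p)$.

We claim that $m\in O$ and $m\leq q$ imply $q\in O$. By subdivision we may assume that a causal curve $\gamma$ from $m$ to $q$ lies in a good chart and is parametrized by $x^0$. Solve
\[
 \dot\theta=-10K\omega(\theta)
\]
with an initial value $\theta(m^0)>0$ so small that $m-\theta(m^0)e_0\in J^+(p)$, that $|\dot\theta|\leq1$, and that $\tilde\gamma:=\gamma-\theta e_0$ lies in $B_R$. By the Osgood condition $\theta$ stays positive. The tangent $w$ of $\tilde\gamma$ has $w^0>0$ and $|w|\leq3$. Since $-g(\dot\gamma,e_0)\geq\frac12$,
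\[
 -g_{\tilde\gamma}(w,w)\geq10K\omega(\theta)-9K\omega(\theta)>0 .
\]
Hence $q-\theta(q^0)e_0\in J^+(p)$. All points near $q$ are reached from this point by segments with direction in $\cone$, which proves the claim.

Now let $p\ll q$. A causal curve $\gamma$ of positive length from $p$ to $q$ has a timelike derivative at some interior parameter $s$. For small $\varepsilon>0$, the coordinate segments from $\gamma(s)$ to all points near $\gamma(s+\varepsilon)$ are timelike. Thus $\gamma(s+\varepsilon)\in O$, and $q\in O$ by the claim. So $I^+(p)=O$. The past is treated in the same way.
\end{proof}

\section{Lipschitz bounds}\label{sec:lip}

This section is devoted to Theorem~\ref{thm:regular}. Short coordinate lines in $M$ almost maximize length, and so do their images in $M'$. In Section~\ref{ssec:almost} we show that coordinate time grows at a bounded rate along such curves. In Section~\ref{ssec:nulld} the null distance turns this into a Lipschitz bound in all directions, and in Section~\ref{ssec:diff} we pass from Lipschitz to $C^1$.

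\subsection{Almost maximizing curves}\label{ssec:almost}

\begin{prop}\label{prop:almost}
Let $V$ be a good chart of a strongly causal $C^{0,\omega}$ spacetime, where $\omega$ is admissible and Osgood. Given $K_0,\beta,s_0>0$, there are $C_2>0$ and $s_1\in(0,s_0]$ such that every continuous curve $c\colon[0,s_0]\to V$ with
\begin{equation}\label{eq:almost}
 \Bigl|\frac{\ell(c(s),c(s'))}{s'-s}-1\Bigr|\leq K_0(s')^\beta\qquad\text{for }0\leq s<s'\leq s_0
\end{equation}
satisfies $c^0(s)-c^0(0)\leq C_2s$ for $0\leq s\leq s_1$.
\end{prop}

\begin{proof}
Let $\alpha$ be as in Definition~\ref{def:modulus} and $C_1$ as in Proposition~\ref{prop:triangle}. Fix $\mu\in(0,\frac12]$ with $(1+\mu)^2\leq2^{\alpha/2}$, and then $\kappa>0$ and $\delta\in(0,\frac1{10}]$ with
\begin{equation}\label{eq:constants}
 45C_1\kappa\leq\tfrac14,\qquad 18C_1\kappa+4\delta\leq\mu^2 .
\end{equation}
Put $r_j:=2^{-j}$ and $\delta_j:=K_0r_j^\beta$, and choose $k_0$ with $r_{k_0}\leq s_0$ and $\delta_{k_0}\leq\delta$. On $[0,r_{k_0}]$ the points of $c$ are chronologically ordered by \eqref{eq:almost}. The function $T(s):=c^0(s)-c^0(0)$ is therefore strictly increasing there. It is also continuous and bounded by $1$. For $j\geq k_0$ set
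\[
 T_j:=T(r_j),\qquad d_j:=T_j-T_{j+1},\qquad b_j:=T_j/r_j .
\]
Our aim is to bound $b_j$.

\step{Step 1. Choice of a scale.}
Since $\Lambda$ is nonincreasing,
\[
 \int_{r_{j+1}^2}^{r_j^2}\frac{dr}{\omega(r)}\leq\frac{\log4}{\Lambda(r_j^2)} .
\]
By the Osgood condition there is a $k_1$, independent of $c$, such that
\[
 \sum_{j=k_0}^{k_1}\frac{\kappa}{\Lambda(r_j^2)}>1 .
\]
As $\sum_jd_j\leq1$, some $k\in\{k_0,\ldots,k_1\}$ satisfies
\begin{equation}\label{eq:scale}
 d_k\Lambda(r_k^2)\leq\kappa .
\end{equation}

\step{Step 2. At this scale $T_k\leq9d_k$.}
Suppose not. Then there is an $s\in(0,r_{k+1})$ with $T_{k+1}-T(s)=8d_k$. We apply Proposition~\ref{prop:triangle} to the points $c(s)$, $c(r_{k+1})$ and $c(r_k)$. Here $\sigma_2=d_k\leq1$ and $\sigma=9d_k$, and by \eqref{eq:almost}
\[
 A\geq\frac{(0.9\,r_k/2)^2}{d_k}\geq\frac{r_k^2}5 .
\]
Thus $\sigma A\geq1.8\,r_k^2$, and $\sigma\Lambda(A)\leq45\kappa$ by \eqref{eq:scaling} and \eqref{eq:scale}. We obtain
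\[
 (1.1\,r_k)^2\geq\ell(c(s),c(r_k))^2\geq\tfrac34\cdot1.8\,r_k^2=1.35\,r_k^2 ,
\]
which is false.

\step{Step 3. All smaller scales.}
Put
\[
 \varepsilon_j:=T_j\,\Lambda(r_j^2/T_j)=b_j^2\,\omega(r_j/b_j).
\]
Step 2, \eqref{eq:scale} and $T_k\leq1$ give $\varepsilon_k\leq9\kappa$. Define $\mu_j\in(-1,1)$ by $b_{j+1}=(1+\mu_j)b_j$, so that
\[
 T_{j+1}=\tfrac12(1+\mu_j)T_j,\qquad d_j=\tfrac12(1-\mu_j)T_j .
\]
Suppose that $j\geq k$ and $\varepsilon_j\leq9\kappa$. We apply Proposition~\ref{prop:triangle} to $c(0)$, $c(r_{j+1})$ and $c(r_j)$. Now $\sigma=T_j$ and
\[
 \sigma A\geq(1-\delta_j)^2\,\frac{r_j^2}4\,\frac{T_j^2}{T_{j+1}d_j}=\frac{(1-\delta_j)^2r_j^2}{1-\mu_j^2} .
\]
In particular $A\geq r_j^2/(2T_j)$, and so $\sigma\Lambda(A)\leq2\varepsilon_j$. By \eqref{eq:triangle} and \eqref{eq:almost},
\[
 1-\mu_j^2\geq(1-2C_1\varepsilon_j)\frac{(1-\delta_j)^2}{(1+\delta_j)^2}\geq1-2C_1\varepsilon_j-4\delta_j ,
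\]
that is,
\begin{equation}\label{eq:mu}
 \mu_j^2\leq2C_1\varepsilon_j+4\delta_j .
\end{equation}
Hence $|\mu_j|\leq\mu$ by \eqref{eq:constants}. Using \eqref{eq:scaling} with $\lambda=1/(2(1+\mu_j))\leq1$, we find
\[
 \varepsilon_{j+1}\leq2^{-\alpha}(1+\mu_j)^{2-\alpha}\varepsilon_j\leq2^{-\alpha/2}\varepsilon_j .
\]
By induction, \eqref{eq:mu} and $\varepsilon_j\leq9\kappa\,2^{-\alpha(j-k)/2}$ hold for all $j\geq k$.

It follows that $\sum_{j\geq k}|\mu_j|\leq S$ for a constant $S$ independent of $c$. Therefore $b_j\leq e^Sb_k\leq e^S2^{k_1}$ for all $j\geq k_1$. Since $T$ is increasing, the assertion holds with $s_1:=r_{k_1}$ and $C_2:=e^S2^{k_1+1}$.
\end{proof}

\subsection{Comparison with the null distance}\label{ssec:nulld}

We need the two halves of the local estimate in \cite[Lem.~2.6]{BuGH} separately, for rough metrics, and with the upper bound assumed along vertical lines only.

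\begin{lem}\label{lem:nulld}
Let $V$ be a good chart at $x$ and let $W\subseteq V$ be an open neighborhood of $x$.
\begin{enumerate}
 \item For all $p,q\in W$ we have $|p-q|\leq2\,\nulld_{x^0}(p,q)$.
 \item Let $\tau$ be a time function on $W$ such that $\tau(p+se_0)-\tau(p)\leq C_3s$ for all $p$ in a neighborhood of $x$ and all $s$ in some interval $[0,s_2]$, $s_2>0$. Then $\nulld_\tau(p,q)\leq12C_3|p-q|$ for all $p,q$ near $x$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Sum the first estimate in \eqref{eq:cones} over a chain.

(ii) Let $p\neq q$, $r:=3|p-q|$ and $p_\pm:=p\pm re_0$. By \eqref{eq:cones}, both $p$ and $q$ lie in $I^+(p_-)\cap I^-(p_+)$. The chain $p,p_+,q$ thus gives
\[
 \nulld_\tau(p,q)\leq2\bigl(\tau(p_+)-\tau(p_-)\bigr)\leq4C_3r .\qedhere
\]
\end{proof}

\subsection{Differentiability}\label{ssec:diff}

For bi-Lipschitz maps and H\"older moduli, regularity of the following kind is due to Braun~\cite{Bra}. We give a direct proof, by trilateration and a Campanato type iteration, which needs only the one-sided bound.

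\begin{prop}\label{prop:diff}
Let $\omega$ be admissible, not necessarily Osgood, and let $\psi$ be a locally Lipschitz distance preserving bijection between strongly causal $C^{0,\omega}$ spacetimes of the same dimension. Then $\psi$ is a time orientation preserving $C^{1,\omega}$ diffeomorphism with $\psi^*g'=g$.
\end{prop}

\begin{proof}
We work in good charts at $x$ and $\psi(x)$. All estimates are uniform for $z$ near $x$ and small $r>0$, and may depend on the Lipschitz constant of $\psi$. We write $\psi p$ for $\psi(p)$.

\step{Step 1. Affine approximation at scale $r$.}
Let $q_*:=z+10re_0$. If $|p-z|\leq r$ and $|q-q_*|\leq r$, then $q-p\in\cone\setminus\{0\}$. So $p\ll q$ and $\psi p\ll\psi q$, and both images lie within $Cr$ of $\psi z$. Lemma~\ref{lem:flat}, applied in both spacetimes, gives
\[
 g'_{\psi z}(\psi q-\psi p,\psi q-\psi p)=g_z(q-p,q-p)+O(r^2\omega(r)).
\]
Put $q_j:=q_*+re_j$ for $0\leq j<n$. We add this identity for the pairs $(p,q_j)$ and $(z,q_*)$, and subtract it for $(z,q_j)$ and $(p,q_*)$. The result is
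\[
 g'_{\psi z}(\psi q_j-\psi q_*,\psi p-\psi z)=r\,g_z(e_j,p-z)+O(r^2\omega(r)).
\]
Define linear maps $Y_r,G\colon\real^n\to\real^n$ by
\[
 (Y_rv)_j:=r^{-1}g'_{\psi z}(\psi q_j-\psi q_*,v),\qquad (Gv)_j:=g_z(e_j,v).
\]
Then $Y_r$ is bounded and
\[
 Y_r(\psi p-\psi z)=G(p-z)+O(r\omega(r)).
\]
The choices $p=z+re_i$ show that $Y_rX_r=G+O(\omega(r))$ for a bounded matrix $X_r$. Hence $Y_r^{-1}$ exists and is bounded. With $P_r:=Y_r^{-1}G$ we get
\begin{equation}\label{eq:affine}
 |\psi p-\psi z-P_r(p-z)|\leq Cr\omega(r)\qquad\text{for }|p-z|\leq r .
\end{equation}

\step{Step 2. Passage to the limit.}
By \eqref{eq:affine}, $|P_r-P_{r'}|\leq C\omega(r)$ for $r/2\leq r'\leq r$. Since $\omega(2^{-j}r)\leq2^{-j\alpha}\omega(r)$, the maps $P_r$ converge as $r\to0$ to some $P(z)$ with $|P_r-P(z)|\leq C\omega(r)$. Therefore
\[
 |\psi p-\psi z-P(z)(p-z)|\leq C|p-z|\,\omega(|p-z|),
\]
and $\psi$ is differentiable with $d\psi=P$. Comparing the expansions at $z$ and $z'$ on the ball of radius $|z-z'|$ about $z$ gives $|P(z)-P(z')|\leq C\omega(|z-z'|)$.

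Finally, let $v\in\cone\setminus\{0\}$. We apply Lemma~\ref{lem:flat} to the pair $(z,z+sv)$ and to its image, divide by $s^2$, and let $s\to0$. This yields $g'_{\psi z}(Pv,Pv)=g_z(v,v)$, and $Pv$ is future-directed. Since $\cone$ has interior points, $\psi^*g'=g$. In particular $d\psi$ is invertible, and the bijection $\psi$ is a diffeomorphism.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:regular}}

\begin{proof}
\textbf{Step 1. The map $\psi$ is a homeomorphism.}
Let $U$ be a neighborhood of $x\in M$. In a good chart at $x$, put $p_\pm:=x\pm re_0$. For small $r$, strong causality gives
\[
 x\in D:=I^+(p_-)\cap I^-(p_+)\subseteq U .
\]
The set $\psi(D)=I^+(\psi p_-)\cap I^-(\psi p_+)$ is open by Lemma~\ref{lem:open}. Hence $\psi^{-1}\colon M'\to M$ is a continuous bijection, and $\dim M'\leq\dim M$ by invariance of domain. By Baire's theorem, the image under $\psi^{-1}$ of some compact coordinate ball of $M'$ has interior points. This gives the opposite inequality. So the dimensions agree, and $\psi$ is a homeomorphism, again by invariance of domain.

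\step{Step 2. The pulled back time function.}
Choose good charts $V$ at $x$ and $V'$ at $\psi(x)$, where for $V$ we use a H\"older modulus $r^\beta$ of $g$. Let $t'$ be the time coordinate of $V'$, and let $W\subseteq V$ be an open neighborhood of $x$ with $\psi(W)\subseteq V'$. Then $\tau:=t'\circ\psi$ is a time function on $W$.

For $p$ near $x$ put $\nu(p):=(-g_p(e_0,e_0))^{-1/2}\in[\frac12,2]$ and
\[
 c_p(s):=\psi\bigl(p+s\,\nu(p)e_0\bigr),\qquad 0\leq s\leq s_0 ,
\]
with $s_0$ small and independent of $p$. We apply Lemma~\ref{lem:flat} in $M$ with $z=p+s\nu(p)e_0$, and use $|g_z-g_p|\leq Cs^\beta$. Since $\psi$ is distance preserving, this gives
\[
 \ell'(c_p(s),c_p(s'))^2=(s'-s)^2\bigl(1+O((s')^\beta)\bigr)\qquad\text{for }0\leq s<s'\leq s_0 .
\]
So the continuous curves $c_p$ in $V'$ satisfy \eqref{eq:almost} with a constant $K_0$ independent of $p$. Proposition~\ref{prop:almost}, applied in $M'$, shows that
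\[
 \tau(p+se_0)-\tau(p)\leq2C_2s
\]
for all $p$ near $x$ and $0\leq s\leq s_1/2$.

\step{Step 3. The Lipschitz bound.}
The map $\psi$ sends chains in $W$ bijectively to chains in $\psi(W)$, so it is an isometry from $\nulld_\tau$ to $\nulld_{t'}$. By Lemma~\ref{lem:nulld}(i) in $M'$ and Lemma~\ref{lem:nulld}(ii) in $M$,
\[
 |\psi p-\psi q|\leq2\,\nulld_{t'}(\psi p,\psi q)=2\,\nulld_\tau(p,q)\leq48C_2|p-q|
\]
for all $p,q$ near $x$. Hence $\psi$ is locally Lipschitz. Both metrics are H\"older continuous near the points in question, and the proof of Proposition~\ref{prop:diff} is local. The theorem follows.
\end{proof}

\section{Sharpness}\label{sec:sharp}

It remains to show that the Osgood condition is necessary. We start from a surface with metric $-2a\,dv\,dw$, where $a$ is symmetric in $v$ and $w$ and vanishes at one point. Replacing $w$ by an affine parameter along the null lines $v=\mathrm{const}$ makes the metric nondegenerate. Galloway and Ling~\cite{GaLi} used coordinates of this type to extend two-dimensional FLRW metrics through the big bang. The new chart favors one of the two null foliations, and the reflection exchanging them ceases to be Lipschitz.

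\subsection{Proof of Theorem~\ref{thm:counter}}

\begin{proof}
The modulus $\min\{\omega(r),\sqrt r\}$ is again admissible and not Osgood, and it defines a smaller class of metrics. So we may assume that
\begin{equation}\label{eq:sqrt}
 \omega(r)^2\leq r .
\end{equation}
By Definition~\ref{def:modulus}, $\omega$ is locally Lipschitz on $(0,\infty)$ with $0\leq\omega'\leq\Lambda$ almost everywhere.

\step{Step 1. The conformal factor.}
Since $\omega$ is not Osgood, we can define $\varphi\colon[0,\infty)\to[0,\infty)$ by
\[
 \int_0^{\varphi(\varrho)}\frac{dr}{\omega(r)}=\varrho .
\]
This function is increasing, vanishes only at $0$, and solves $\varphi'=\omega(\varphi)$. By \eqref{eq:sqrt} we have $0\leq\varphi''\leq\omega(\varphi)^2/\varphi\leq1$ almost everywhere, and hence $\varphi'(\varrho)\leq\varrho$. On the square $Q:=(-\delta,\delta)^2$, where $0<\delta\leq\frac14$, define
\[
 a(v,w):=\varphi\bigl(\sqrt{v^2+w^2}\bigr).
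\]
Then $0\leq a\leq1$, the differential $da$ is $1$-Lipschitz, and $|da|=\omega(a)$.

\step{Step 2. The metric.}
Put
\[
 u(v,w):=\int_0^wa(v,s)\,ds,\qquad H(v,w):=\partial_vu=\int_0^w\partial_va(v,s)\,ds .
\]
The function $H$ is Lipschitz. Since $a(v,s)\leq a(v,w)$ for $|s|\leq|w|$, we have
\begin{equation}\label{eq:H}
 |u|\leq|w|\,a,\qquad|H|\leq|w|\,\omega(a)\leq\tfrac14,\qquad|\partial_vH|\leq|w|,\qquad\partial_wH=\partial_va .
\end{equation}
As $u$ is strictly increasing in $w$, the map $\Phi(v,w):=(v,u)$ is a homeomorphism of $Q$ onto an open set $\Sigma\subseteq\real^2$. It fixes the origin and is a $C^1$ diffeomorphism away from it. We give $\Sigma$ the standard smooth structure of the $(v,u)$-plane and the Lorentzian metric
\[
 g_\Sigma:=-2\,du\,dv+2h\,dv^2,\qquad h:=H\circ\Phi^{-1}.
\]
Since $du=a\,dw+H\,dv$,
\begin{equation}\label{eq:pullback}
 \Phi^*g_\Sigma=-2a\,dv\,dw .
\end{equation}

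The function $h$ is continuous, and locally Lipschitz away from the origin. By the chain rule, \eqref{eq:sqrt} and \eqref{eq:H}, almost everywhere
\begin{equation}\label{eq:dh}
\begin{aligned}
 |\partial_uh|&=\frac{|\partial_va|}a\leq\Lambda(a)\leq\Lambda(|u|),\\
 |\partial_vh|&=\Bigl|\partial_vH-\frac Ha\,\partial_wH\Bigr|\leq|w|+|w|\frac{\omega(a)^2}a\leq1 .
\end{aligned}
\end{equation}
The function $\Lambda$ is nonincreasing, and $\int_0^r\Lambda(s)\,ds\leq\omega(r)/\alpha$ by \eqref{eq:scaling}. Integration along coordinate lines therefore gives, on every coordinate rectangle in $\Sigma$,
\[
 |h(v,u)-h(v',u')|\leq|v-v'|+\tfrac2\alpha\,\omega(|u-u'|).
\]
Hence
\[
 (M,g):=\bigl(\Sigma\times\real^{n-2},\ g_\Sigma+|dy|^2\bigr)
\]
is of class $C^{0,\omega}$.

\step{Step 3. Causality.}
The function $t:=u+v$ satisfies $g^{-1}(dt,dt)=-2-2h\leq-\frac32$. We choose the time orientation in which $t$ increases along causal curves. When parametrized by $t$, these curves have uniformly bounded Euclidean speed. Thus $M$ is strongly causal, and no inextendible causal curve stays in a compact set.

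A causal curve meets $Z:=\{0\}\times\real^{n-2}$ at most once, because $t$ vanishes on $Z$. Away from $Z$, both $v$ and $w$ are nondecreasing along it by \eqref{eq:pullback}. By continuity they are nondecreasing along the whole curve. Consequently all causal curves between two given points stay in one compact set. Uniform limits of causal curves parametrized by $t$ are causal (see \cite{ChGr,Sae}). So causal diamonds are compact, and $M$ is globally hyperbolic in the sense of \cite{Sae}.

\step{Step 4. The involution.}
Let $S(v,w):=(w,v)$ and
\[
 \psi:=(\Phi\circ S\circ\Phi^{-1})\times\mathrm{id}_{\real^{n-2}} .
\]
This is an involutive homeomorphism of $M$ fixing $Z$. By \eqref{eq:pullback} and the symmetry of $a$, it is a time orientation preserving $C^1$ isometry of $M\setminus Z$.

Let $\gamma$ be a causal curve. Then $\psi\circ\gamma$ is continuous, and it is a causal curve on either side of the single parameter, if any, at which it meets $Z$. After reparametrization by $t$ it is Lipschitz on both sides with the same constant. It is therefore a causal curve, and it has the same length as $\gamma$. Since $\psi$ is an involution, it preserves both $\leq$ and $\ell$.

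For $0<s<\delta$, the point $\Phi(0,s)$ has Euclidean distance $u(0,s)\leq s\varphi(s)$ from the origin. Its image $\Phi(s,0)=(s,0)$ has distance $s$. Since $\varphi(s)\to0$ as $s\to0$, the map $\psi$ is not Lipschitz near any point of $Z$.
\end{proof}

\begin{rem}[Absence of bubbles]\label{rem:bubbles}
Two points $p,q\in\Sigma$ with $v_p<v_q$ and $w_p<w_q$ are joined by a piecewise $C^1$ timelike curve. If neither is the origin, take a curve avoiding it. Otherwise begin or end with a short piece of the line $u=v$. Every point of $J^+(p)$ is thus a limit of points reached from $p$ by such curves, and likewise for the past. So $\Sigma$ has no causal bubbles in the sense of \cite{ChGr}.
\end{rem}

\subsection{Surfaces that admit no Lipschitz isometry}

\begin{ex}[A distance preserving map that is not H\"older continuous]\label{ex:log}
Let $\omega(r)=r\log^2(1/r)$ near $0$. For small $\delta$ the construction gives
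\[
 a=e^{-1/\varrho},\qquad\varrho=\sqrt{v^2+w^2}.
\]
This function is smooth on $Q$, so $g_\Sigma$ is smooth away from the origin. The metric belongs to $C^{0,\alpha}_{\mathrm{loc}}$ for all $\alpha<1$, and by \eqref{eq:dh} to $W^{1,p}_{\mathrm{loc}}$ for all $p<\infty$. The involution sends a point at distance at most $se^{-1/s}$ from the origin to one at distance $s$. Hence it is not H\"older continuous with any exponent.
\end{ex}

\begin{proof}[Proof of Corollary~\ref{cor:two}]
In Example~\ref{ex:log} consider the rectangles
\[
 Q_1:=(-\delta,\delta)\times(-\delta/2,\delta),\qquad Q_2:=S(Q_1),
\]
and put $\Sigma_i:=\Phi(Q_i)$. Causal curves in $\Sigma$ with endpoints in $\Sigma_i$ stay in $\Sigma_i$. So both surfaces are globally hyperbolic, and $\psi$ restricts to a distance preserving bijection $\Sigma_1\to\Sigma_2$.

Suppose that $\chi\colon\Sigma_1\to\Sigma_2$ is a locally Lipschitz distance preserving bijection. By Proposition~\ref{prop:diff} it is a $C^1$ isometry preserving the time orientation. By Theorem~\ref{thm:HKM}, applied to small causal diamonds, it is smooth wherever both metrics are. The Gauss curvature has absolute value
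\[
 \frac{|\partial_v\partial_w\log a|}a=3|vw|\,\varrho^{-5}e^{1/\varrho},
\]
which is unbounded near the origin and locally bounded elsewhere. Hence $\chi$ fixes the origin.

Thus $\Phi^{-1}\circ\chi\circ\Phi$ is a smooth conformal map of the punctured rectangles. It either preserves or exchanges the two null foliations, and so it has one of the forms
\[
 (v,w)\mapsto(f_1(v),f_2(w))\qquad\text{or}\qquad(v,w)\mapsto(f_2(w),f_1(v)),
\]
with $f_1(0)=f_2(0)=0$. The functions $f_i$ are smooth with positive derivative, also at $0$, since they can be read off along coordinate lines that miss the origin.

In the first case the part $(0,\delta)\times(-\delta/2,0)$ of $Q_1$ is mapped onto the part $(0,\delta)\times(-\delta,0)$ of $Q_2$. These sets have different areas with respect to $a\,dv\,dw$, which is impossible for an isometry. In the second case $\chi$ maps $\Phi(0,s)$, at distance at most $se^{-1/s}$ from the origin, to $(f_2(s),0)$. Since $f_2'(0)>0$, this contradicts the Lipschitz bound.
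\end{proof}

\subsection{Proof of Theorem~\ref{mainthm}}

\begin{proof}
Suppose that $\omega$ is Osgood. Metrics of class $C^{0,\omega}$ are locally H\"older continuous by \eqref{eq:scaling}. So every distance preserving bijection is $C^1$ by Theorem~\ref{thm:regular}, and then a $C^{1,\omega}$ isometry by Proposition~\ref{prop:diff}. Thus (i) implies (iii). Clearly (iii) implies (ii). If $\omega$ is not Osgood, then (ii) fails by Theorem~\ref{thm:counter}.
\end{proof}

\end{document}
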